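\documentclass[a4paper,11pt]{article}

\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\block}{\mathcal{B}}
\newcommand{\cone}{\mathcal{C}}

\begin{document}

\title{Counting vertex normal surfaces one tetrahedron at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many algorithms in 3-manifold topology work through the list of vertex
normal surfaces of a triangulation. Using McMullen's upper bound theorem,
Burton showed that with $n$ tetrahedra this list has length
$O(\phi^{7n}) \simeq O(29.03^n)$, where $\phi$ is the golden ratio, and he
later lowered the bound to about $O(14.556^n)$. We prove a bound of
$64\cdot 14^{n-1}$ in half a page, directly from the definitions.
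In a separate argument we recover Burton's lower bound of
$\Omega(17^{n/4})$, with its exact counts, without a computer.
\end{abstract}

\section{Introduction}

Normal surface theory encodes surfaces in a triangulated 3-manifold as
integer points of a polyhedral cone. A search for an essential sphere or
an incompressible surface can often be confined to the extremal rays of
this cone, that is, to the \emph{vertex normal surfaces}
\cite{jaco84}. It is therefore natural to ask how large the number
$\sigma$ of these surfaces can be in a triangulation with $n$ tetrahedra.
The following general bounds are known:
\begin{itemize}
    \item Hass, Lagarias and Pippenger \cite{hass99} gave
    $\sigma \leq 128^n$.

    \item The main theorem of Burton \cite[Theorem~1]{burton10} is that
    $\sigma \in O(\phi^{7n}) \simeq O(29.03^n)$, where
    $\phi=(1+\sqrt5)/2$. The proof takes McMullen's upper bound theorem
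    for convex polytopes \cite{mcmullen70} and estimates the resulting
    binomial coefficients by Fibonacci numbers.

    \item For closed connected triangulations, Burton \cite{burton11}
    later obtained approximately $O(14.556^n)$, the best general bound
    that we know of. This again rests on McMullen's theorem, now combined
    with an analysis of maximal admissible faces in two coordinate systems.
\end{itemize}

After fixing notation in Section~\ref{s-prelim}, we give two independent
arguments:
\begin{itemize}
    \item Section~\ref{s-theory} proves the main theorem of
    \cite{burton10} in the stronger form $\sigma \leq 64\cdot 14^{n-1}$.
    A vertex normal surface is determined by which of its coordinates
    vanish. Once this is known in one tetrahedron, at most $14$
    possibilities remain in an adjacent one. Nothing else is needed, and
    no theorem from polytope theory or topology is invoked.

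    \item Section~\ref{s-extreme} is a supplement on the accompanying
    lower bound of $\Omega(17^{n/4})$. In \cite{burton10} the exact counts
    behind this bound are proved with computer assistance for
    $n \equiv 0 \pmod 4$, and the proofs for the other residues are
    deferred to a later paper. We treat all four residues together, by hand.
\end{itemize}

Counting extremal rays by their zero coordinates is an old idea. It
yields the bound $128^n=2^{7n}$ above, as well as the folklore bound of
$4^n$ in quadrilateral coordinates recorded in
\cite[Section~2.1]{burton11}, which is the closest precedent for our proof.
It also underlies the enumeration algorithms of
\cite{burton10-dd,burton13-tree}. What we add is the count of $14$, which
comes from passing this information across a face.
In Section~\ref{s-extreme}, the building pieces and their twisted cyclic
arrangement are Burton's \cite{burton10} (see also \cite{burton13-bounds});
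our contribution is a uniform description by inequalities that can be
analysed directly.

\section{Preliminaries} \label{s-prelim}

A \emph{triangulation of size $n$} consists of $n \geq 1$ tetrahedra, with
some or all of their faces glued in pairs by affine maps. Two faces of the
same tetrahedron may be glued to each other. This covers closed 3-manifold
triangulations, triangulations with boundary, and ideal triangulations.

Label the vertices of a tetrahedron $0,1,2,3$. The tetrahedron has seven
\emph{normal coordinates}: $t_i$ counts the triangles that cut off vertex
$i$ (for $i=0,1,2,3$), and $q_i$ counts the quadrilaterals that separate
edge $0i$ from the opposite edge (for $i=1,2,3$). These discs meet the
faces in arcs. Each face has three \emph{arc counts}, giving the number of
arcs around each corner in turn:
\begin{equation} \label{eqn-arcs}
\begin{aligned}
    123 &: (t_1+q_1,\ t_2+q_2,\ t_3+q_3), &\qquad
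    023 &: (t_0+q_1,\ t_2+q_3,\ t_3+q_2), \\
    013 &: (t_0+q_2,\ t_1+q_3,\ t_3+q_1), &
    012 &: (t_0+q_3,\ t_1+q_2,\ t_2+q_1).
\end{aligned}
\end{equation}

The \emph{matching equations} say that glued faces have equal arc counts at
corresponding corners. Their non-negative solutions form a cone
$\cone \subseteq \R^{7n}$, whose cross-section is the \emph{projective
solution space}. A vector of $\cone$ is \emph{admissible} if in each
tetrahedron at most one of $q_1,q_2,q_3$ is non-zero. A \emph{vertex normal
surface} is the surface represented by the smallest non-zero integer vector
on an admissible extremal ray of $\cone$. Thus $\sigma$ is the number of
admissible extremal rays. See \cite{hass99} for the topological background.

\section{Theoretical Bounds} \label{s-theory}

\begin{theorem} \label{t-ubound}
    Every triangulation of size $n$ has $\sigma \leq 64 \cdot 14^{n-1}$.
    In particular, $\sigma \in O(\phi^{7n})$.
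\end{theorem}

The \emph{pattern} of a list of numbers records which of them are zero.
We first count patterns within a single tetrahedron.

\begin{lemma} \label{l-fourteen}
    Fix the pattern of the three arc counts on one face of a tetrahedron.
    Then, among admissible vectors, the seven coordinates of this
    tetrahedron have at most $14$ possible patterns.
\end{lemma}

\begin{proof}
    Label the face $123$, so that its arc counts are $t_i+q_i$ for
    $i=1,2,3$. Specify:
    \begin{itemize}
        \item whether $t_0=0$ (two options);
        \item either that $q_1=q_2=q_3=0$, or else the unique $i$ with
        $q_i \neq 0$ and whether $t_i=0$ for this $i$
        ($1+3\cdot 2=7$ options).
    \end{itemize}
    Each remaining $t_j$ has $q_j=0$. It is therefore equal to one of the
    three arc counts, and we already know whether it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-ubound}]
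    An extremal ray is determined by its pattern. Indeed, let $\mathbf{x}$
    span an extremal ray and let $\mathbf{y} \in \cone$ have the same
    pattern. For small $\epsilon>0$ both $\epsilon\mathbf{y}$ and
    $\mathbf{x}-\epsilon\mathbf{y}$ lie in $\cone$, so extremality makes
    $\mathbf{y}$ a multiple of $\mathbf{x}$. Hence it is enough to count
    the patterns of admissible vectors.

    If the triangulation is connected, order the tetrahedra so that each
    one after the first is glued to an earlier one along a face. The first
    has at most $2^4 \cdot 4=64$ patterns. Each arc count is a sum of two
    non-negative coordinates, so the pattern of a tetrahedron determines
    the patterns of arc counts on its faces. By the matching equations,
    whenever we reach a new tetrahedron we know the pattern on one of its
    faces, and Lemma~\ref{l-fourteen} leaves at most $14$ choices. This
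    gives $\sigma \leq 64\cdot 14^{n-1}$.

    If the triangulation is disconnected then $\cone$ is the product of
    the cones of the components, so their values of $\sigma$ add. The bound
    follows since $14^{a-1}+14^{b-1} \leq 14^{a+b-1}$ for $a,b \geq 1$.
\end{proof}

\section{Extreme Cases} \label{s-extreme}

The proof of the main theorem is now complete. This section gives a
computer-free proof of the lower bound that accompanies it in
\cite{burton10}.

\begin{theorem}[Burton] \label{t-worst}
    For each positive $n \notin \{1,2,3,5\}$, some closed 3-manifold
    triangulation of size $n$ has
    \[ \sigma = \begin{cases}
        17^k+k                  & \text{if } n=4k, \\
        581\cdot 17^{k-2}+k+1   & \text{if } n=4k+1, \\
        69\cdot 17^{k-1}+k      & \text{if } n=4k+2, \\
        141\cdot 17^{k-1}+k+2   & \text{if } n=4k+3.
    \end{cases} \]
    In particular, the worst case for $\sigma$ is $\Omega(17^{n/4})$.
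\end{theorem}

We write $abc \to def$ for the gluing that matches corners in the order
listed.

\begin{defn}[Folds and pillows]
    A \emph{fold} is a tetrahedron with the gluing $023 \to 123$; its free
    faces are $012$ and $013$. A \emph{pillow} is a fold with a second
    tetrahedron $0'1'2'3'$ attached by $012 \to 0'1'2'$ and
    $013 \to 0'1'3'$; its free faces are $0'2'3'$ and $1'2'3'$.
\end{defn}

\begin{defn}[Blocks and rings]
    We attach one fold to the next either by a \emph{direct joint}
    $013 \to 012$ or by a \emph{twisted joint} $013 \to 120$. To
    \emph{insert pillows} at a direct joint, we stack them by the gluings
    $1'3'2' \to 0'3'2'$, and replace the joint by $013 \to 0'3'2'$ at the
    start of the stack and $1'3'2' \to 012$ at the end.

    For $m \in \{1,2\}$, the \emph{block} $\block(a_1,\ldots,a_m)$ is a
    chain of folds $F_0,\ldots,F_m$, where the $i$th joint (between
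    $F_{i-1}$ and $F_i$) is direct and has $a_i$ pillows inserted. Its size
    is $m+1+2\sum a_i$. A \emph{ring} is a cycle of one or more blocks,
    each attached to the next by a twisted joint.
\end{defn}

\begin{lemma} \label{l-manifold}
    Every ring is a closed 3-manifold triangulation.
\end{lemma}

\begin{proof}
    First omit the pillows, leaving $N$ folds and $d$ direct joints.
    The three kinds of gluing extend to the odd permutations $(0\,1)$,
    $(2\,3)$ and $(0\,1\,2\,3)$. They therefore respect orientations, and
    no edge is identified with itself in reverse. Each direct joint has a
    vertex of its own (vertex $3$ of the preceding fold) and an edge of its
    own (edge $03=13$ of that fold), and each fold has its own edge $23$.
    All other vertices form one class, as do all other edges. So there are
    $V=d+1$ vertices and $E=N+d+1$ edges. The vertex links are $V$ closed
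    connected surfaces with total Euler characteristic $2E-6N+4N=2V$.
    Hence they are all spheres, and we have a closed 3-manifold.

    A pillow is made by gluing two tetrahedra along a disc and then folding
    the boundary square $023 \cup 123$ shut along its diagonal. It is
    therefore a ball, bounded by two triangles with a common boundary.
    Inserting it merely thickens a face, and leaves the manifold unchanged.
\end{proof}

\begin{lemma} \label{l-system}
    The admissible vectors of a ring form a face of $\cone$. This face is
    linearly isomorphic to the cone with one global variable $\mu \geq 0$
    and, for each block, variables $h_1,\ldots,h_m$ (the \emph{heights}),
    $u_0,\ldots,u_m$ and one pair $(r,s)$ per pillow, subject to
    \begin{equation} \label{eqn-system}
    \begin{aligned}
        & 0 \leq u_i \leq \min(h_i,h_{i+1})
            && \text{for } i=0,\ldots,m, \text{ where } h_0=h_{m+1}=\mu; \\
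        & 0 \leq r \leq \mu, \quad 0 \leq s \leq r+\min(h_i,\mu)
            && \text{for each pillow at the $i$th joint.}
    \end{aligned}
    \end{equation}
\end{lemma}

\begin{proof}
    We read the matching equations from (\ref{eqn-arcs}). In a fold they
    are $t_0=t_1$ and $q_2=q_3$, so admissibility means $q_2=q_3=0$.
    With $u=q_1$, the faces $012$ and $013$ have arc counts $(x,x,y)$ and
    $(x,x,z)$, where $x=t_0$, $y=t_2+u$ and $z=t_3+u$. Non-negativity
    becomes $x \geq 0$ and $0 \leq u \leq \min(y,z)$.

    In a pillow we also have $t'_0+q'_3=t_0=t'_0+q'_2$, so admissibility
    forces $q'_2=q'_3=0$ too. Put $r=q'_1$ and $s=q_1$. The remaining
    equations are $t'_0=t'_1=t_0$ and $t'_j+r=t_j+s$ for $j=2,3$. Both free
    faces then have arc counts $(x,y,z)=(t_0+r,t'_2,t'_3)$, and
    non-negativity becomes $y,z \geq 0$, $0 \leq r \leq x$ and
    $0 \leq s \leq r+\min(y,z)$.

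    Thus the admissible vectors form the face on which $q_2=q_3=0$ in every
    tetrahedron, and arc counts pass through pillows unchanged. Either kind
    of joint forces consecutive folds to have the same $x$, which we call
    $\mu$. A twisted joint forces all three of its arc counts to equal
    $\mu$, whereas the $i$th joint of a block has arc counts
    $(\mu,\mu,h_i)$ with $h_i$ free. This gives (\ref{eqn-system}).
\end{proof}

\begin{lemma} \label{l-count}
    For $\mu=1$, the polyhedra (\ref{eqn-system}) of the blocks
    $\block(1)$, $\block(2)$, $\block(1,1)$ and $\block(2,1)$ have
    $17$, $69$, $141$ and $581$ vertices respectively.
\end{lemma}

\begin{proof}
    With the heights fixed, the other variables range over a product of
    intervals and polygons. So every vertex satisfies
    \begin{equation} \label{eqn-corners}
        u_i \in \{0,\ \min(h_i,h_{i+1})\}, \qquad r \in \{0,1\}, \qquad
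        s \in \{0,\ r+\min(h_i,1)\}.
    \end{equation}
    At a point of the polyhedron satisfying (\ref{eqn-corners}), \emph{tie}
    $h_i$ to $h_{i+1}$ if $u_i=h_i=h_{i+1}$, and tie $h_i$ to the constant
    $1$ if some pillow at the $i$th joint has $s-r=h_i=1$. Here $h_0$ and
    $h_{m+1}$ both stand for the constant $1$. Call a height
    \emph{anchored} if a chain of ties leads from it to this constant.

    We claim that the point is a vertex if and only if every non-zero
    height is anchored. If this holds, then the linear inequalities that
    are tight at the point determine the heights, and then all the other
    variables. If not, add $\epsilon$ to an unanchored non-zero height and
    to all heights joined to it by chains of ties, and update the non-zero
    $u_i$ and $s$ using their formulae in (\ref{eqn-corners}). Whenever a
    minimum in one of these updates has equal arguments, those arguments
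    are tied, so they move together or not at all. For small $\epsilon$ of
    either sign the point therefore moves along a line inside the
    polyhedron, and it is not a vertex.

    In particular, all heights at a vertex are $0$ or $1$. At a height of
    $0$, each pillow has three choices of $(r,s)$, and both adjacent folds
    have $u=0$. At a height of $1$, each pillow has four choices, two of
    which make no tie. A fold between two heights of $1$ has two choices,
    one of which makes no tie. So $\block(a)$ has $3^a+(4^{a+1}-2^a)$
    vertices, which is $17$ for $a=1$ and $69$ for $a=2$.

    Now consider $\block(a,b)$. If $u_1=0$ then the two joints are
    independent. Together with their outer folds they contribute $g(a)$ and
    $g(b)$ choices, where $g(a)=3^a+(2\cdot 4^a-2^a)$. If $u_1=1$ then both
    heights equal $1$ and are tied, which leaves $4^{a+b+1}-2^{a+b}$
    choices. Since $g(1)=9$ and $g(2)=37$, the totals are
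    $9\cdot 9+60=141$ and $37\cdot 9+248=581$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-worst}]
    For a ring, $\sigma$ is the number of extremal rays of the cone in
    Lemma~\ref{l-system}. The rays with $\mu>0$ correspond to vertices of
    the slice $\mu=1$. This slice is a product over the blocks, so the
    counts of Lemma~\ref{l-count} multiply. The face $\mu=0$ is a product
    of cones, so there the numbers of rays add. A block with $m=1$
    contributes the single ray $h_1 \geq 0$, and a block with $m=2$
    contributes the three rays of $0 \leq u_1 \leq \min(h_1,h_2)$.

    The blocks $\block(1)$, $\block(2,1)$, $\block(2)$ and $\block(1,1)$
    have sizes $4$, $9$, $6$ and $7$. Take the one whose size is congruent
    to $n$ modulo $4$, and complete it to a ring of size $n$ with $j \geq 0$
    further copies of $\block(1)$. By Lemma~\ref{l-manifold} this is a
    closed 3-manifold triangulation, and $\sigma$ is respectively
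    \[ 17\cdot 17^j+j+1, \qquad 581\cdot 17^j+j+3, \qquad
       69\cdot 17^j+j+1, \qquad 141\cdot 17^j+j+3. \]
    Since $j=k-2$ in the second case and $j=k-1$ in the others, these are
    the stated values.
\end{proof}

\section{Conclusions}

The proof in \cite{burton10} bounds all vertices of the projective solution
space, admissible or not. Ours counts only the admissible ones, which is
what the theorem asks for, and admissibility is what makes
Lemma~\ref{l-fourteen} work. For closed one-vertex triangulations, the
bound of approximately $O(4.852^n)$ in \cite{burton11} remains better than
Theorem~\ref{t-ubound}.

Burton conjectures that the values in Theorem~\ref{t-worst} are the true
maxima for closed triangulations \cite{burton10}, and a wide gap remains
between $17^{1/4} \simeq 2.03$ and $14$. Our count of patterns uses only
$n-1$ of the $2n$ face gluings, so the other $n+1$ are a natural place to
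look for an improvement.

\end{document}
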